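\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\reg{\operatorname{reg}}
\def\mm{{\mathfrak m}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}

\begin{document}

\title[Regularity of the Rees algebra and of the fiber ring]{On the possible values of the Castelnuovo-Mumford regularity of the Rees algebra and of the fiber ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every field and every number of variables, all pairs $(r,s)$ which occur as the regularities of the fiber ring and of the Rees algebra of an equigenerated $\mm$-primary ideal in a polynomial ring. Besides $(0,0)$ and $(1,1)$, these are the pairs with $2\le r\le s\le 2r-2$ in two variables, and all pairs with $2\le r\le s$ in three or more variables.
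\end{abstract}

\maketitle

\section*{Introduction}

For a finitely generated graded module $M$ over a Noetherian standard graded ring $R$, the Castelnuovo-Mumford regularity is the number
$$\reg M=\sup\{n+i \mid H^i_{R_+}(M)_n\neq 0\}.$$
Let $A$ be a polynomial ring over a field $k$ with maximal graded ideal $\mm$, and let $I$ be an $\mm$-primary ideal which is equigenerated, that is, generated by forms of one degree $d$. We are concerned with the regularities of the Rees algebra $R(I)=\bigoplus_{n\ge0}I^n$ and of the fiber ring $F(I)=\bigoplus_{n\geq 0} I^n/\mm I^n$, both graded by $n$.

In their work on the stabilization of the function $\reg I^n$, Eisenbud and Ulrich \cite{EU} decomposed $R(I)$ into a direct sum of $F(I)$-modules, one of which is $F(I)$. This gives $\reg F(I)\le \reg R(I)$. For polynomial rings, \cite[Conjecture 1.3]{EU} contains the following prediction.

\medskip
\noindent{\bf Conjecture}. {\it Every equigenerated $\mm$-primary ideal $I$ satisfies $\reg R(I)=\reg F(I)$.}
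\medskip

Rossi, D.~T.~Trung and N.~V.~Trung \cite{RTT} expressed both regularities in dimension two through the Ratliff-Rush filtration, and verified the conjecture for several classes of monomial ideals in $k[x,y]$, including those with three generators. They also showed that the difference can be large if $A$ is replaced by a non-Buchsbaum ring. The conjecture itself was disproved by D.~T.~Trung \cite{DT}, whose computer search led to the ideal
$$I=(x^{157},x^{35}y^{122},x^{98}y^{59},y^{157})$$
with $\reg F(I)=20$ and $\reg R(I)=21$. He proposed in \cite[Remark 3.4]{DT} to study how the two regularities are related for monomial ideals in $k[x,y]$. We know of no earlier example in a polynomial ring where they differ by more than one.

The purpose of this paper is to describe this relation completely, for arbitrary equigenerated $\mm$-primary ideals. Put $r=\reg F(I)$ and $s=\reg R(I)$. Our main result, Theorem \ref{main}, says that over any field the pairs $(r,s)$ which occur are $(0,0)$, $(1,1)$ and precisely those with
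$$
\begin{array}{ll}
2\le r\le s\le 2r-2 &\quad\text{if } \dim A=2,\\[2pt]
2\le r\le s &\quad\text{if } \dim A\ge 3.
\end{array}
$$
In two variables every such pair comes from a monomial ideal. In three variables $\reg R(I)$ is not bounded by any function of $\reg F(I)$. All examples are explicit, and no proof depends on a computer.

In the first section we recall the decomposition of Eisenbud and Ulrich and settle the case $r\le 1$.

In the second section we prove the inequality $s\le 2r-2$ in two variables, using the conductor of the rational curve parametrized by $I$. The same method yields the sharp bound $\reg R(I)\le d-\mu+2$ for ideals with $\mu\geq 3$ minimal generators. The general bound used in \cite{DT} is $d^2(d^2-1)$.

In the third section we realize all admissible pairs in two variables by monomial ideals built from a variant of Sylvester's sequence. We also show that $s-r$ is unbounded for ideals generated by four monomials.

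The last section contains the construction in three variables, which rests on Kronecker's singular matrix pencils, and the proof of the main result.

\section{Regularity and the decomposition of the Rees algebra}

Throughout, $A=k[x_1,\dots,x_m]$ and $I$ is an $\mm$-primary ideal generated in degree $d$. We identify $F=F(I)$ with the subalgebra $k[I_d]$ of $A$, graded by $F_n=(I^n)_{nd}$. For $j\ge 0$ set
$$N_j=F\cdot A_j=\bigoplus_{n\ge 0}(I^n)_{nd+j}.$$
This is a graded $F$-module generated in degree $0$, and $N_0=F$. Since $R(I)=\bigoplus_j N_j$ and $R(I)_+=F_+R(I)$, we have, as in \cite[Section 1]{EU},
\begin{equation}\label{strands}
\reg R(I)=\max_{j\ge 0}\ \reg N_j .
\end{equation}
None of these numbers changes when $k$ is extended.

Suppose that $P\subseteq F$ is generated by $m$ elements of $I_d$ which form a system of parameters of $A$. Such elements exist if $k$ is infinite. Then $P$ is a polynomial ring and $A$ is a finite free $P$-module. Hence $F$ is finite over $P$, and $\reg N_j$ can be read off from the minimal free resolution of $N_j$ over $P$. When $I$ contains $x_1^d,\dots,x_m^d$ we always take $P=k[x_1^d,\dots,x_m^d]$.

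We will use the following standard facts, with the convention $\reg 0=-\infty$.

\begin{Lemma}\label{standard}
Let $0\to M'\to M\to M''\to 0$ be an exact sequence of finitely generated graded $P$-modules, and let $c\ge 0$.

\noindent{\rm (i)} If $\reg M'\le c$, then $\max\{c,\reg M\}=\max\{c,\reg M''\}$.

\noindent{\rm (ii)} If $\reg M<c$, then $\max\{c,\reg M'\}=\max\{c,\reg M''+1\}$.

\noindent{\rm (iii)} If $M$ is free with a basis in degrees $\le c$, then $\reg M_{\ge 0}\le c$.
\end{Lemma}

\begin{proof}
The long exact sequence of local cohomology gives (i) and (ii). Part (iii) holds because the powers of $P_+$ have linear resolutions.
\end{proof}

The next statement also follows from \cite[Theorem 3.5]{RTT}, since an $\mm$-primary ideal of reduction number at most one has a Cohen-Macaulay associated graded ring. We give a direct argument.

\begin{Proposition}\label{small}
If $\reg F(I)\le 1$, then $\reg R(I)=\reg F(I)$.
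\end{Proposition}

\begin{proof}
Let $r=\reg F$ and assume that $k$ is infinite. As a quotient of $F\otimes_kA_j$, the module $N_j$ is generated over $P$ in degrees $\le r$. It lies in the free $P$-module $\bigoplus_{n\in\ZZ}A_{nd+j}$, which we write as $M'\oplus M''$, where $M'$ has a basis in degrees $\le 0$ and $M''$ has a basis in degrees $\ge 1$. The space $(N_j)_0=A_j=M'_0$ generates $M'_{\ge 0}$. Therefore
$$N_j=M'_{\ge0}\oplus(N_j\cap M'').$$
If $r=0$, the second summand is zero. If $r=1$, it is generated by a subspace of $M''_1$, so it is free with a basis in degree $1$. In both cases $\reg N_j\le r$, and \eqref{strands} applies.
\end{proof}

\begin{Lemma}\label{addvariable}
Let $w$ be a new variable and $I'=(I,w^d)\subseteq A[w]$. Then $\reg F(I')=\reg F(I)$ and $\reg R(I')=\reg R(I)$.
\end{Lemma}

\begin{proof}
Adjoining a variable of degree one to a standard graded ring preserves its regularity. As $F(I')=F(I)[w^d]$, this proves the first equality. The Rees algebra and the associated graded ring $G(I)=\bigoplus I^n/I^{n+1}$ have the same regularity \cite{Oo}. We have $(I')^n=\bigoplus_{i\geq 0} I^{n-\lfloor i/d\rfloor}w^i$, where $I^l=A$ for $l\le0$. Hence $G(I')$ is free over the polynomial ring $G(I)[w^d]$, with the basis $1,w,\dots,w^{d-1}$ in degree $0$. This proves the second equality.
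\end{proof}

\section{Bounds in two variables}

In this section $A=k[x,y]$. In proving upper bounds we may assume that $k$ is algebraically closed. Let $\mu=\dim_k I_d$. The space $I_d$ defines a finite morphism $\varphi$ from $\PP^1$ onto the nondegenerate integral curve $C=\operatorname{Proj}F\subseteq\PP^{\mu-1}$. We call $I$ {\it birational} if $\varphi$ is birational, that is, if $x/y$ lies in the fraction field of $F$.

There is a well-known reduction to this case, see \cite{KPU}. By L\"uroth's theorem the normalization of $C$ is $\PP^1$, and $\varphi$ factors through it by a map $(u:v)$, where $u,v$ are coprime forms of the same degree. Thus $I=I'A$ for a birational ideal $I'$ of the polynomial ring $k[u,v]$, generated by $\mu$ forms of some degree $d'\le d$ in $u,v$. We have $F(I)=F(I')$. Since $A$ is free over $k[u,v]$, the module $R(I)$ is a finite direct sum of copies of $R(I')$. So both regularities are unchanged when $I$ is replaced by $I'$.

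If $I$ is birational, then $C$ has degree $d$ and $\varphi$ is its normalization. Let $\delta$ be the length of $\varphi_*\cO_{\PP^1}/\cO_C$, so that
\begin{equation}\label{chi}
\chi(\cO_C(n))=nd+1-\delta .
\end{equation}
The conductor of $\varphi$ is an ideal of $\cO_C$ of the form $\varphi_*\cO_{\PP^1}(-D)$, where $D$ is an effective divisor. It is classical that $\deg D\le 2\delta$ \cite[Chapter IV, no.~11]{Se}. A conductor was also used, in a different setting, to bound the regularity of a Rees algebra in \cite[Section 3]{EU}.

\begin{Proposition}\label{conductor}
If $I$ is birational, then
$$\reg R(I)=\max\{\reg F,\ \reg N_1\}\le\max\{\reg F,\ \lceil 2\delta/d\rceil\}.$$
\end{Proposition}

\begin{proof}
Put $r=\reg F$ and write $H^i$ for $H^i_{F_+}$. Define $K_j$ by the exact sequence
$$0\to K_j\to F\otimes_kA_j\to N_j\to 0,$$
and let $\kappa_j=\sup\{n\mid H^2(K_j)_n\ne0\}$. We have $H^0(N_j)=0$. Since $\dim F=2$, the functor $H^2$ is right exact, so $H^2(N_j)_n=0$ for $n\ge r-1$. For $n\ge r$ we have $H^1(F)_n=H^2(F)_n=0$, and hence $H^1(N_j)_n\cong H^2(K_j)_n$. Consequently
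\begin{equation}\label{kappa}
\max\{r,\reg N_j\}=\max\{r,\kappa_j+1\}.
\end{equation}

Let $j\ge1$. Multiplication $A_1\otimes_k A_{j-1}\to A_j$ induces a map $K_1\otimes_kA_{j-1}\to K_j$ of degree $0$. Let $\KK$ be the fraction field of $F$ and $\tau=x/y\in\KK$. Then $K_j\otimes_F\KK$ is the space of binary forms of degree $j$ over $\KK$ which vanish at $(\tau,1)$. These are the multiples of the linear form spanning $K_1\otimes_F\KK$. So the cokernel of our map has dimension at most one, and $H^2$ vanishes on it. By right exactness, $H^2(K_1)\otimes_kA_{j-1}\to H^2(K_j)$ is surjective. Thus $\kappa_j\le\kappa_1$, and the asserted equality follows from \eqref{strands} and \eqref{kappa}.

The sheaf $\cK$ on $C$ associated with $K_1$ is the kernel of
$$\cO_C^{\oplus 2}\to\varphi_*\cO_{\PP^1}(1),\qquad (f,g)\mapsto fx+gy,$$
and it has rank one. Let $\mathcal L=\cO_{\PP^1}(-D)\otimes\cO_{\PP^1}(-1)$. If $h$ is a local section of $\varphi_*\mathcal L$, then $hx$ and $hy$ are sections of the conductor, hence of $\cO_C$. So $h\mapsto(hy,-hx)$ is an injection $\varphi_*\mathcal L\to\cK$, and its cokernel has finite support. We obtain surjections
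$$H^1\big(\PP^1,\cO_{\PP^1}(nd-\deg D-1)\big)\longrightarrow H^1(C,\cK(n))=H^2(K_1)_n .$$
The left side is zero if $nd\ge\deg D$, in particular if $nd\geq 2\delta$. Therefore $\kappa_1+1\le\lceil2\delta/d\rceil$.
\end{proof}

\begin{Theorem}\label{upper}
Let $I$ be an equigenerated $\mm$-primary ideal in $k[x,y]$ with $\reg F(I)\ge2$. Then
$$\reg R(I)\le 2\reg F(I)-2.$$
\end{Theorem}

\begin{proof}
We may assume that $I$ is birational. With $r=\reg F$ we have $H^1(C,\cO_C(r-1))=H^2_{F_+}(F)_{r-1}=0$. By \eqref{chi},
$$(r-1)d+1-\delta=\dim_kH^0(C,\cO_C(r-1))\ge1.$$
Thus $2\delta/d\le 2r-2$. Since also $r\le 2r-2$, Proposition \ref{conductor} gives the claim.
\end{proof}

Next we bound $\reg R(I)$ in terms of $d$. The theorem of Gruson, Lazarsfeld and Peskine \cite[Theorem 1.1]{GLP} says that the homogeneous coordinate ring of a nondegenerate integral curve of degree $d$ in $\PP^N$ has regularity at most $d-N+1$. We show that the Rees algebra obeys the same bound.

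\begin{Theorem}\label{degree}
Let $I$ be an $\mm$-primary ideal in $k[x,y]$ minimally generated by $\mu\ge3$ forms of degree $d$. Then
$$\reg R(I)\le d-\mu+2.$$
The bound is attained whenever $3\le\mu\le d+1$. Moreover, if $\mu=3$, then $\reg R(I)=\reg F(I)$.
\end{Theorem}

\begin{proof}
We may assume that $I$ is birational. Put $e=d-\mu+2$, so that $1\le e<d$. By \cite{GLP} we have $\reg F\le e$. A general hyperplane section of $C$ consists of $d$ points which span the hyperplane. Its Hilbert function $h$ satisfies $h(1)=\mu-1$ and increases strictly until it reaches $d$. Hence $d-h(n)\le\max\{0,e-n\}$ for $n\ge1$. Summing the inequalities $\dim_kF_n-\dim_kF_{n-1}\ge h(n)$ and comparing with \eqref{chi} in large degree, we get
$$\delta\le\sum_{n\ge1}(d-h(n))\le e(e-1)/2.$$
So $2\delta/d\le e-1$, and $\reg R(I)\le e$ by Proposition \ref{conductor}. If $\mu=3$, then $F$ is a hypersurface ring of degree $d$. Thus $\reg F=d-1=e$, and the two regularities agree.

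For sharpness take $I=(y^d,xy^{d-1})+x^{e+1}\mm^{d-e-1}$, which has $\mu$ minimal generators. No monomial of $F_{e-1}$ has $x$-exponent $e$. Therefore $(xy^{d-1})^e\in F_e$ is a minimal generator of $F$ over $k[x^d,y^d]$, and $\reg R(I)\ge\reg F\ge e$.
\end{proof}

\section{The case of monomial ideals in two variables}

In this section $I$ is a monomial ideal in $k[x,y]$, and $P=k[X,Y]$ with $X=x^d$, $Y=y^d$. Our examples have Cohen-Macaulay fiber rings, and for these we have an exact formula. Like the sufficient condition in \cite[Theorem 3.1]{DT}, it compares consecutive exponents of $x$.

\begin{Lemma}\label{formula}
Suppose that $F$ is generated as a $P$-module by $d$ monomials $g_i=x^{\alpha_i}y^{\beta_i}$, $i\in\ZZ/d\ZZ$, with $\alpha_i\equiv i\pmod d$. Then $\reg F(I)=\max_i(\alpha_i+\beta_i)/d$ and
$$\reg R(I)=\max_i\ \max\Big\{\reg F(I),\ \frac{\alpha_i+\beta_{i+1}+1}{d}-1,\ \frac{\alpha_{i+1}+\beta_i-1}{d}-1\Big\}.$$
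\end{Lemma}

\begin{proof}
Sorting monomials by their $x$-exponent modulo $d$ gives
$$F=\bigoplus_iPg_i,\qquad N_1=\bigoplus_i\,(Pxg_i+Pyg_{i+1}).$$
Since $g_i$ has degree $n_i=(\alpha_i+\beta_i)/d$ in $F$, the first formula follows. The $i$-th summand of $N_1$ has the resolution
$$0\to P(-l_i)\to P(-n_i)\oplus P(-n_{i+1}),$$
where $l_id+1$ is the degree in $A$ of the least common multiple of $xg_i$ and $yg_{i+1}$. Explicitly,
$$l_i=\max\Big\{n_i,\ n_{i+1},\ \frac{\alpha_i+\beta_{i+1}+1}{d},\ \frac{\alpha_{i+1}+\beta_i-1}{d}\Big\}.$$
If $l_i>\max\{n_i,n_{i+1}\}$, the resolution is minimal and the summand has regularity $l_i-1$. Otherwise both $l_i$ and the regularity of the summand are at most $\reg F$. Finally, $I$ is birational, because $g_1$ is $x/y$ times a Laurent monomial in $X,Y$. The second formula now follows from Proposition \ref{conductor}.
\end{proof}

\begin{Theorem}\label{sylvester}
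Let $2\le t\le r$ be integers. Set $c_l=2$ for $1\le l\le t$ and $c_l=1$ for $t<l\le r$. Define $p_l=1+c_l\,p_1\cdots p_{l-1}$ for $1\le l\le r$, so that $p_1=3$, and put $d=p_1\cdots p_r$. Then the ideal
$$I=\sum_{l=1}^r\big(x^{d/p_l},y^{d/p_l}\big)^{p_l}$$
satisfies $\reg F(I)=r$ and $\reg R(I)=r+t-2$.
\end{Theorem}

\begin{proof}
The $p_l$ are pairwise coprime. Since $c_l/p_l=1/(p_1\cdots p_{l-1})-1/(p_1\cdots p_l)$, we have
\begin{equation}\label{egypt}
\sum_{l=1}^r\frac{c_l}{p_l}=1-\frac1d .
\end{equation}
Write $\{\xi\}$ for the fractional part of $\xi$. For $\mathbf a=(a_1,\dots,a_r)\in\prod_l\ZZ/p_l\ZZ$ let
$$g(\mathbf a)=\prod_{l=1}^r x^{d\{a_l/p_l\}}\,y^{d\{-a_l/p_l\}}.$$
The $l$-th factor is $1$ if $a_l=0$ and is a generator of $I$ otherwise. So $g(\mathbf a)$ lies in $F$, and its degree is the number of nonzero entries of $\mathbf a$. All minimal monomial generators of $I$ other than $X,Y$ are among the $g(\mathbf a)$. Since $\{\xi\}+\{\eta\}-\{\xi+\eta\}$ is $0$ or $1$, we have $g(\mathbf a)g(\mathbf b)\in Pg(\mathbf a+\mathbf b)$. Hence the $d$ monomials $g(\mathbf a)$ generate $F$ over $P$. The $x$-exponent of $g(\mathbf a)$ is congruent to $\sum_l a_ld/p_l$, and these sums run through all classes modulo $d$ by the Chinese remainder theorem. Thus Lemma \ref{formula} applies, and $\reg F(I)=r$.

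We need an elementary observation. Let $0<e<p$, and let $a,b$ range over the integers with $a+b\equiv e\pmod p$. Then $\{a/p\}+\{b/p\}$ is $e/p$ or $1+e/p$. The larger value is attained if and only if $p+e\le 2(p-1)$, that is, $e\le p-2$.

Let $\mathbf c=(c_1,\dots,c_r)$. By \eqref{egypt}, if $g_{i+1}=g(\mathbf a)$, then $g_i=g(\mathbf a+\mathbf c)$. The observation with $e=c_l$ gives
$$\frac{\alpha_i+\beta_{i+1}+1}{d}=\frac1d+\sum_{l=1}^r\Big(\Big\{\frac{a_l+c_l}{p_l}\Big\}+\Big\{\frac{-a_l}{p_l}\Big\}\Big)\le\frac1d+\sum_{l=1}^r\Big(1+\frac{c_l}{p_l}\Big)=r+1.$$
On the other hand,
$$\frac{\alpha_{i+1}+\beta_i-1}{d}=-\frac1d+\sum_{l=1}^r\Big(\Big\{\frac{a_l}{p_l}\Big\}+\Big\{\frac{-a_l-c_l}{p_l}\Big\}\Big).$$
Here we use $e=p_l-c_l$, which is at most $p_l-2$ for exactly $t$ indices $l$. The $a_l$ can be chosen independently, so the maximum of the last expression is
$$-\frac1d+t+\sum_{l=1}^r\Big(1-\frac{c_l}{p_l}\Big)=r+t-1.$$
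By Lemma \ref{formula}, $\reg R(I)=\max\{r,r+t-2\}=r+t-2$.
\end{proof}

For $t=r$ the $p_l$ are the Sylvester numbers $3,7,43,1807,\dots$, and equality holds in Theorem \ref{upper}. For instance,
$$I=(x^{301},y^{301})^3+(x^{129},y^{129})^7+(x^{21},y^{21})^{43}$$
has $\reg F(I)=3$ and $\reg R(I)=4$.

These ideals have many generators. By Theorem \ref{degree}, a counter-example in two variables needs at least four. We now show that four generators already allow arbitrarily large differences.

\begin{Proposition}\label{four}
Let $n\ge1$, $d=72n^2-30n-1$, $s_1=(4n-1)(6n+1)$ and $s_2=9n(4n-1)$. Then $I=(x^d,x^{s_1}y^{d-s_1},x^{s_2}y^{d-s_2},y^d)$ satisfies
$$\reg F(I)=15n-5,\qquad \reg R(I)\ge16n-6.$$
\end{Proposition}

\begin{proof}
Put $(t,a,b,c)=(6n+1,\,3n-1,\,6n-3,\,4n-1)$. Then $c\le b$, $0<s_1<s_2<d$, and
$$d=(t+a)(t+b)-t^2,\quad s_1=ct,\quad s_2=c(t+a),\quad t(s_2-s_1)=nd+1.$$
By the first three identities, the monomials $w_l=x^{s_l}y^{d-s_l}$ satisfy
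$$w_1^{t+a}=w_2^tY^a,\qquad w_2^{t+b}=w_1^tX^cY^{b-c},\qquad w_1^aw_2^b=X^cY^{a+b-c}.$$
In each relation the right side has smaller total degree in $w_1,w_2$. Hence $F$ is generated over $P$ by the monomials $w_1^pw_2^q$ with $p<t+a$, $q<t+b$, and $p<a$ or $q<b$. There are exactly $d$ such pairs $(p,q)$. The fourth identity shows that $s_1,s_2$ generate $\ZZ/d\ZZ$, so every class modulo $d$ occurs among the $x$-exponents of these monomials, necessarily once. Thus Lemma \ref{formula} applies.

The largest degree of these generators is $r=t+a+b-2=15n-5$. It is attained by $g=w_1^{t+a-1}w_2^{b-1}$ and by $g'=w_1^{a-1}w_2^{t+b-1}$. The $x$-exponent of $g'$ exceeds that of $g$ by $nd+1$. Hence $g=g_i$ and $g'=g_{i+1}$ for some $i$, and $(\alpha_{i+1}+\beta_i-1)/d=r+n$. This gives $\reg R(I)\ge r+n-1$.
\end{proof}

\begin{Remark}
The counter-example of \cite{DT} has the same shape, with $(t,a,b,c)=(5,9,8,7)$ and $t(s_2-s_1)=2\cdot157+1$. The above argument recovers $\reg F(I)=20$ and $\reg R(I)\ge21$ for it.
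\end{Remark}

\section{The case of three or more variables}

Let $A=k[x,y,z]$ and $B=k[x,y]$. We will prove the following result.

\begin{Theorem}\label{three}
Let $0\le a\le b$ be integers with $b\ge4$. Put $q=a+b+1$ and $d=2q$. Let $W\subseteq B_{d-1}$ be the vector space spanned by
$$(x^qy-xy^q)B_{q-2},\qquad y^{2q-1},\qquad x^ay^{2q-1-a}.$$
Then the ideal
$$I=(x^q,y^q)^2+zWA+z^2\mm^{d-2}$$
is $\mm$-primary and generated in degree $d$, and
$$\reg F(I)=\max\{2,\lfloor a/2\rfloor+1\},\qquad\reg R(I)=\lfloor b/2\rfloor+1.$$
\end{Theorem}

Set $u=x^q$, $v=y^q$ and $T=k[u,v]$. We grade $T$ by $\deg u=\deg v=1$. For $l\ge1$ let $\Lambda_l$ be the graded $T$-module with generators $\varepsilon_1,\dots,\varepsilon_l$ of degree $0$ and relations
$$v\varepsilon_1=0,\qquad u\varepsilon_i=v\varepsilon_{i+1}\quad(1\le i<l),\qquad u\varepsilon_l=0.$$
Put $\Lambda_0=0$. The presentation matrix of $\Lambda_l$ is one of the singular blocks in Kronecker's normal form of a matrix pencil.

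\begin{Lemma}\label{kronecker}
We have $(\Lambda_l)_n\ne0$ if and only if $0\le n<l$.
\end{Lemma}

\begin{proof}
Let $l\geq 1$ and $n\geq 0$, and give $u^pv^{n-p}\varepsilon_i$ the weight $p+i$. The binomial relations identify precisely the elements of equal weight. The first relation kills the weights $\le n$, and the last one kills the weights $>l$. So $(\Lambda_l)_n$ has a basis indexed by the weights $n+1,\dots,l$.
\end{proof}

Let $Q=(u,v)B$ and $V_j=(B/Q)_{q-1+j}$ for $j\ge0$. As $u,v$ is a regular sequence, $\bigoplus_n Q^n/Q^{n+1}=T\otimes_kB/Q$. Every monomial of degree $2q-1$ in $B$ lies in $Q$. Therefore $WB_j$ has an image in $(Q/Q^2)_{2q-1+j}=T_1\otimes_kV_j$. Let $L_j$ be the $T$-submodule of $T\otimes_kV_j$ generated by this image, and put
$$C_j=(T\otimes_kV_j)/L_j,$$
with $V_j$ placed in degree $0$. For a graded $T$-module $M$ we write $M^*=\bigoplus_{n\ge1}M_{2n-1}$. This is a module over $k[u^2,v^2]=k[x^d,y^d]$, graded by $n$. We regard it as a module over $P=k[x^d,y^d,z^d]$ on which $z^d$ acts as zero, which does not affect its regularity.

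\begin{Lemma}\label{reduction}
For the ideal of Theorem \ref{three} and every $j\ge0$,
$$\max\{2,\reg N_j\}=\max\{2,\reg C_j^*+1\}.$$
\end{Lemma}

\begin{proof}
We first show by induction that $z^2\mm^{nd-2}\subseteq I^n$ for $n\ge1$. The case $n=1$ is clear. Let $z^ih$ be a monomial of degree $(n+1)d$ with $i\ge2$ and $h\in B$. If $i\ge4$, it belongs to $z^2\mm^{d-2}\cdot z^2\mm^{nd-2}$. If $i\le3$, then $\deg h\ge4q-3\ge3q-1$, so $h$ is divisible by one of $u^2,uv,v^2$. In both cases $z^ih\in I\cdot z^2\mm^{nd-2}\subseteq I^{n+1}$.

It follows that $E_j=\bigoplus_{n\ge0}z^2A_{nd+j-2}$ is a $P$-submodule of $N_j$. It is the truncation in degrees $\ge0$ of the free $P$-module whose basis consists of the monomials $z^2h$ of degree congruent to $j$ modulo $d$ such that all exponents of $h$ are less than $d$. If such a monomial has degree $nd+j$ in $A$, then $nd+j\le3d-1$, so $n\le2$. By Lemma \ref{standard}(iii), $\reg E_j\le2$.

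The quotient $N_j/E_j$ is the image of $N_j$ in $A/(z^2)=B\oplus zB$. The image of $I_d$ is $T_2\oplus zW$. Hence
$$(N_j/E_j)_n=T_{2n}B_j\ \oplus\ z\big(T_{2n}B_{j-1}+T_{2n-2}WB_j\big),$$
where components with a negative index are zero. Let $S_j=\bigoplus_{n\ge0}T_{2n}B_j$. The $S_j$ are the summands in the decomposition of the Rees algebra of the ideal $Q^2$ of $B$. The fiber ring $k[u^2,uv,v^2]$ of this ideal has regularity one, so $\reg S_j\le1$ by Proposition \ref{small}.

Now $S_j\oplus zS_{j-1}$ is a $P$-submodule of $N_j/E_j$. The quotient vanishes in degree $0$. Since $T_{2n}B_{j-1}=(Q^{2n})_{nd+j-1}$, its component of degree $n\ge1$ is the image of $T_{2n-2}WB_j$ in
$$(Q^{2n-1}/Q^{2n})_{nd+j-1}=T_{2n-1}\otimes_kV_j .$$
So the quotient is $L_j^*$. Applying Lemma \ref{standard}(i) twice, we obtain
$$\max\{2,\reg N_j\}=\max\{2,\reg L_j^*\}.$$
In the exact sequence $0\to L_j^*\to(T\otimes_kV_j)^*\to C_j^*\to0$, the middle term is free over $k[u^2,v^2]$ with a basis in degree $1$. Lemma \ref{standard}(ii) completes the proof.
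\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The ideal is generated in degree $d$ and contains $x^d,y^d,z^d$. We analyze the modules $C_j$. By Lemma \ref{kronecker}, $\Lambda_l^*=0$ for $l\le1$, while for $l\ge2$ the module $\Lambda_l^*$ has finite length and regularity $\lfloor l/2\rfloor$.

{\it The case $j=0$.} The space $V_0=B_{q-1}$ has the basis $e_i=x^iy^{q-1-i}$, $0\le i\le q-1$. We have $(x^qy-xy^q)x^iy^{q-2-i}=ue_i-ve_{i+1}$. So the relations of $C_0$ are
$$ue_i-ve_{i+1}\quad(0\le i\le q-2),\qquad ve_0,\qquad ve_a .$$
If $a\ge1$, we may replace $ue_{a-1}-ve_a$ by $ue_{a-1}$. Thus, for every $a\geq 0$, we have $C_0=\Lambda_a\oplus M$, where $\Lambda_a$ is generated by $e_0,\dots,e_{a-1}$, and $M$ has the generators $e_a,\dots,e_{q-1}$ and the relations $ve_a=0$ and $ve_{i+1}=ue_i$ for $a\le i\le q-2$. These relations just prescribe the action of $v$ on each generator of $M$, so $M$ is free over $k[u]$ on $e_a,\dots,e_{q-1}$. Hence $M^*$ is free over $k[u^2]$ with a basis in degree $1$, and $\reg M^*=1$. By Lemma \ref{reduction},
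\begin{equation}\label{j0}
\max\{2,\reg F\}=\max\{2,\lfloor a/2\rfloor+1\}.
\end{equation}

{\it The case $j=1$.} Let $f_i$ be the class of $x^iy^{q-i}$ in $V_1$. Then $f_0=f_q=0$, and $f_1,\dots,f_{q-1}$ is a basis. Since $ye_i=f_i$ and $xe_i=f_{i+1}$ in $B/Q$, the relations of $C_1$ are
$$vf_1,\qquad uf_i-vf_{i+1}\quad(1\le i\le q-2),\qquad uf_{q-1},\qquad vf_a,\qquad vf_{a+1}.$$
If $a=0$, this gives $C_1=\Lambda_{q-1}=\Lambda_b$. If $a\ge1$, it gives $C_1=\Lambda_{a-1}\oplus\Lambda_1\oplus\Lambda_b$, where the summands are generated by $f_1,\dots,f_{a-1}$, by $f_a$, and by $f_{a+1},\dots,f_{q-1}$. As $a\le b$, in both cases $(C_1)_n\neq0$ exactly for $0\le n<b$. Therefore $\reg C_1^*=\lfloor b/2\rfloor\ge2$, and $\reg N_1=\lfloor b/2\rfloor+1$ by Lemma \ref{reduction}.

{\it The case $j\ge2$.} Multiplication $V_1\otimes_kB_{j-1}\to V_j$ is surjective and induces a surjection $C_1\otimes_kB_{j-1}\to C_j$. So $C_j$ vanishes in degrees $\ge b$, and $\reg N_j\le\lfloor b/2\rfloor+1$.

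By \eqref{strands} we conclude that $\reg R(I)=\lfloor b/2\rfloor+1\ge3$. Proposition \ref{small} then forces $\reg F\ge2$, and \eqref{j0} gives the value of $\reg F$.
\end{proof}

The choice $a=0$, $b=4$ gives a counter-example to the conjecture in degree $10$: the ideal
$$I=(x^{10},x^5y^5,y^{10},y^9z)+xyz(x^4-y^4)(x,y)^3+z^2(x,y,z)^8$$
has $\reg F(I)=2$ and $\reg R(I)=3$.

We can now prove the main result.

\begin{Theorem}\label{main}
Let $k$ be a field, $m\ge2$, and let $r,s$ be integers. There exists an equigenerated $\mm$-primary ideal $I$ in $k[x_1,\dots,x_m]$ with $\reg F(I)=r$ and $\reg R(I)=s$ if and only if one of the following holds:

\noindent{\rm (i)} $r=s\in\{0,1\}$;

\noindent{\rm (ii)} $m=2$ and $2\le r\le s\le2r-2$;

\noindent{\rm (iii)} $m\ge3$ and $2\le r\le s$.

\noindent If $m=2$, then $I$ can be chosen to be a monomial ideal.
\end{Theorem}

\begin{proof}
The conditions are necessary by \eqref{strands}, Proposition \ref{small} and Theorem \ref{upper}.

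In two variables, the ideals $(x,y)$ and $(x,y)^2$ give the pairs in (i), and Theorem \ref{sylvester} with $t=s-r+2$ gives the pairs in (ii), including $(2,2)$. If $2\le r\le s$ and $s\ge3$, then Theorem \ref{three} with $a=2r-2$ and $b=2s-2$ gives the pair $(r,s)$ in three variables. By Lemma \ref{addvariable}, a pair which occurs for some number of variables occurs for every larger number.
\end{proof}

\begin{Remark}
Monomial ideals do not suffice in (iii). If $I$ is a monomial ideal in $m$ variables with $r=\reg F(I)\ge2$, then
$$\reg R(I)\le m(r-2)+2.$$
Indeed, $N_j$ is a direct sum of modules $Lg$, where $L$ is a monomial ideal of $P$ and $g$ is a monomial of some degree $nd+j$ with all exponents less than $d$. If $n\le0$, then $Lg=(Pg)_{\ge0}$ has regularity $0$. Suppose that $n\ge1$ and $L\ne0$. Then $L$ is generated in degrees $\le r-n$. If $L=P$, then $\reg Lg=n\le r$. Otherwise $L$ has projective dimension at most $m-1$, and the Taylor resolution gives $\reg Lg\le n+m(r-n-1)+1\le m(r-2)+2$. We do not determine here which pairs occur for monomial ideals when $m\ge3$.
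\end{Remark}

\end{document}
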